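\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Per}{\operatorname{Per}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\sc Example}

\title{Sharp hypotheses for Lipschitz Lyapunov functions and for the
rigidity of Lagrangian submanifolds of optical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We sharpen the three main statements of a paper of Abbondandolo,
Bernardi and Cardin. Lipschitz Lyapunov functions characterize strong chain
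recurrence and strong chain transitivity as soon as the flow is Lipschitz
for a set of positive times of positive measure, and no weaker modulus of
continuity suffices. A smooth Lagrangian submanifold of an optical
hypersurface is rigid from the inside if and only if its dynamics is chain
recurrent. Rigidity from the outside, known for analytic deformations under
strong chain transitivity, extends to smooth deformations in dimension two
and fails in every higher dimension; it can fail even for an ergodic volume
preserving flow. It holds in all dimensions when the duration of strong
chains grows polynomially, and no faster growth can be allowed.
\end{abstract}

\section*{Introduction}

Consider a continuous flow $\psi=\{\psi_t\}_{t\in\R}$ on a metric space
$(X,d)$, points $x=x_1,\dots,x_{n+1}=y$ and times $t_1,\dots,t_n\geq T$.
These data form an {\em $(\epsilon,T)$-chain} from $x$ to $y$ if each jump
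$d(\psi_{t_i}(x_i),x_{i+1})$ is smaller than $\epsilon$, and a {\em strong}
one if the sum of the jumps is smaller than $\epsilon$. The {\em duration}
of the chain is $\sum t_i$. The points joined to themselves by chains,
respectively strong chains, for all $\epsilon>0$ and $T\geq0$ form the sets
$\mathcal{CR}(\psi)$ and $\mathcal{SCR}(\psi)$. The flow is {\em (strongly)
chain recurrent} if the corresponding set is $X$, and {\em strongly chain
transitive} if any two points are joined by strong $(\epsilon,T)$-chains
for all $\epsilon$ and $T$. A real function is a {\em Lyapunov function} if
it is non-increasing along orbits, and a {\em first integral} if it is
constant along them.

Abbondandolo, Bernardi and Cardin \cite[Theorem 1]{abc} proved statements
(i) and (ii) below for flows which are uniformly Lipschitz on compact
subsets of $[0,+\infty)$. Less is needed.

\begin{mainthm}\label{main1}
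Assume that the set of $t>0$ for which $\psi_t$ is Lipschitz has positive
Lebesgue measure. Then:
\begin{enumerate}[(i)]
\item Strong chain recurrence of $\psi$ is equivalent to all Lipschitz
Lyapunov functions being first integrals.
\item Strong chain transitivity of $\psi$ is equivalent to all Lipschitz
Lyapunov functions being constant.
\item If $X$ is separable, some Lipschitz Lyapunov function is strictly
decreasing along every orbit outside $\mathcal{SCR}(\psi)$.
\end{enumerate}
\end{mainthm}

The proof is a short variation on \cite{abc}, whose method comes from Fathi
and Pageault \cite{fp}. For compact $X$ and under the hypothesis of
\cite{abc}, statement (iii) is due to Bernardi and Florio \cite{bf}. For an
arbitrary flow on a compact space, Bernardi, Florio and Wiseman \cite{bfw}
obtain a function as in (iii) which is only continuous; see also the survey
\cite[Theorem 3.5]{bsw}. Since no regularity is required in the case of
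homeomorphisms \cite{fp}, one would like to remove the hypothesis
altogether. This is impossible.

\begin{mainthm}\label{main2}
Let $\omega:(0,+\infty)\to(0,+\infty)$ satisfy $\omega(s)/s\to+\infty$ as
$s\to0$. On the round two-sphere there is a flow $\phi$, topologically
conjugate to the north--south flow and hence not chain recurrent, such
that:
\begin{enumerate}[(i)]
\item $d(\phi_t(x),\phi_t(y))\leq\omega(d(x,y))$ for $|t|\leq1$ and all
sufficiently close $x\neq y$;
\item $\phi_t$ is Lipschitz for every rational $t$;
\item every Lipschitz Lyapunov function for $\phi$ is constant.
\end{enumerate}
\end{mainthm}

By \cite[Remark 3.5]{abc}, (iii) means that any two points are joined by
strong $(\epsilon,0)$-chains for all $\epsilon$. So this property is
strictly weaker than strong chain transitivity, as suspected there. The
example also shows that the ``if'' part of \cite[Theorem 2]{bf}, which is
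stated for all continuous flows, requires some regularity assumption.

We turn to Lagrangian submanifolds. Let $M$ be a closed connected manifold
and $H:T^*M\to\R$ a smooth Tonelli Hamiltonian; smooth always means
$C^\infty$. A regular level $\Sigma=H^{-1}(c)$ which projects onto $M$ is
an {\em optical hypersurface}, and we set $U_\Sigma:=\{H<c\}$. Let
$\mathcal L(T^*M)$ be the set of smooth Lagrangian submanifolds which are
Lagrangian isotopic to the zero section. Fix $\Lambda\in\mathcal L(T^*M)$
contained in $\Sigma$. It is invariant under the Hamiltonian flow, whose
restriction to $\Lambda$ we denote by $\psi$. We call {\em competitor} any
$K\in\mathcal L(T^*M)$ with the same Liouville class as $\Lambda$ (see
\cite[Section 4]{abc}). It is {\em inner} if $K\subset\overline{U_\Sigma}$
and {\em outer} if $K\cap U_\Sigma=\emptyset$.

Paternain, Polterovich and Siburg proved that $\Lambda$ is the only inner
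competitor when $\psi$ is strongly chain recurrent
(\cite[Theorem 5.2]{pps}, \cite[Theorem 2]{abc}). The exact condition is
ordinary chain recurrence.

\begin{mainthm}\label{main3}
Every inner competitor contains $\mathcal{CR}(\psi)$, and some inner
competitor meets $\Sigma$ exactly in $\mathcal{CR}(\psi)$. In particular,
$\Lambda$ is the only inner competitor if and only if $\psi$ is chain
recurrent.
\end{mainthm}

There is no conflict with \cite[Example 5.4]{abc}, whose data have finite
regularity: our proof uses Sard's theorem. It is known that inner
competitors contain the Aubry set \cite[Section 4]{pps}. For Ma\~n\'e's
Hamiltonians in dimension at most three, Fathi, Figalli and Rifford
\cite[Theorem 1.6]{ffr} identified that set with $\mathcal{CR}(\psi)$, by
arguments of Sard type. Theorem \ref{main3} needs no such identification
and holds in every dimension.

An {\em outer deformation} is a family of outer competitors
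$\Lambda_r=\imath_r(M)$, $r\in[0,1]$, with $\Lambda_0=\Lambda$. It is
{\em $C^k$-continuous} if the embeddings $\imath_r$ depend continuously on
$r$ in the $C^k$ topology, and {\em smooth} if $(r,x)\mapsto\imath_r(x)$ is
smooth. By \cite[Theorem 3]{abc}, if $\psi$ is strongly chain transitive
then every {\em analytic} outer deformation is constant. To describe what
happens without analyticity, fix a Riemannian metric and set
\[
\tau(\epsilon):=\sup_{A,B}\ \inf\{\text{durations of strong
$(\epsilon,0)$-chains from $A$ to $B$}\},
\]
where $A,B$ range over the minimal sets of $\psi$ and the chain goes from
some point of $A$ to some point of $B$. Strong chain transitivity says
precisely that $\tau$ is finite (Lemma \ref{finite}).

\begin{mainthm}\label{main4}
Let $\Lambda\subset\Sigma$ be as above.
\begin{enumerate}[(i)]
\item If $\psi$ has only one minimal set, then $\Lambda$ is the only outer
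competitor.
\item If $\liminf_{\epsilon\to0}\epsilon^{k-1}\tau(\epsilon)<+\infty$ for
an integer $k\geq1$, then every $C^k$-continuous outer deformation is
constant.
\item Let $\dim M\leq2$. All $C^1$-continuous outer deformations are
constant if and only if all smooth Lyapunov functions for $\psi$ are
constant. This is the case if $\psi$ is strongly chain transitive.
\end{enumerate}
\end{mainthm}

For minimal flows, (i) follows from the argument of
\cite[Theorems 1.3 and 1.5]{pps}, which we refine by keeping track of the
action. It fails with two minimal sets, by \cite[Example 5.6]{abc}. Our
last result shows that ``analytic'' cannot be replaced by ``smooth'' in
\cite[Theorem 3]{abc}, and that the polynomial growth in (ii) and the
dimension in (iii) are optimal.

\begin{mainthm}\label{main5}
Let $n\geq3$, $\T=\R/\Z$ and $M=S^{n-1}\times\T$. Each of the following
occurs for some optical hypersurface containing the zero section
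$\Lambda$.
\begin{enumerate}[(i)]
\item There is a non-constant smooth outer deformation, and
$\tau(\epsilon)\leq\Theta(\epsilon)$ for small $\epsilon$. Here $\Theta$ is
any prescribed positive function such that
$\epsilon^N\Theta(\epsilon)\to+\infty$ as $\epsilon\to0$ for every $N$.
\item There is a non-constant $C^{k-1}$-continuous outer deformation, and
$\tau(\epsilon)=O(\epsilon^{1-k})$. Here $k\geq4$ is any prescribed even
integer.
\item For $n=3$: there is a non-constant smooth outer deformation, and
$\psi$ is ergodic with respect to a smooth invariant volume.
\end{enumerate}
In all cases $\psi$ is strongly chain transitive.
\end{mainthm}

Thus Theorem \ref{main4} (ii) is sharp among growth conditions on $\tau$.
We do not obtain a necessary and sufficient condition for smooth outer
rigidity in dimension three or more.

\section{Strong chain recurrence for eventually Lipschitz flows}

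In this section $\psi$ satisfies the hypothesis of Theorem \ref{main1}.

\begin{lem}\label{eventual}
There is $a>0$ such that $\Lip(\psi_t)$ is bounded on compact subsets of
$[a,+\infty)$.
\end{lem}

\begin{proof}
One of the closed sets $E_N:=\{t\geq0\mid\Lip(\psi_t)\leq N\}$ has positive
measure. By Steinhaus' theorem, $E_N+E_N$ contains an interval $[p,q]$ with
$0<p<q$. Then $\Lip(\psi_t)\leq N^{2j}$ on $[jp,jq]$, and consecutive
intervals of this form overlap for large $j$.
\end{proof}

As in \cite{fp,abc}, let $L_T(x,y)$ be the infimum of the sums of the jumps
of chains from $x$ to $y$ with all $t_i\geq T$. It satisfies the triangle
inequality, is $1$-Lipschitz in $y$, and $L_T(x,\psi_t(x))=0$ for $t\geq T$
\cite[Lemma 2.4]{abc}. Given $z\in X$ and $T>0$, the function
$g:=\min\{1,L_T(z,\cdot)\}$ thus satisfies $g\circ\psi_t\leq g$ for
$t\geq T$. Therefore
\[
G_{z,T}:=\sup_{s\geq0}g\circ\psi_s=\max_{0\leq s\leq T}g\circ\psi_s
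\]
is a continuous Lyapunov function, with
\begin{equation}\label{G}
G_{z,T}\geq\min\{1,L_T(z,\cdot)\},\qquad G_{z,T}(\psi_T(z))=0.
\end{equation}
By Lemma \ref{eventual}, the functions $G_{z,T}\circ\psi_t$,
$t\in[a,a+T]$, are uniformly Lipschitz.

\begin{proof}[Proof of Theorem \ref{main1}]
For any flow, the chain properties in (i) and (ii) imply the stated
properties of Lyapunov functions \cite[Propositions 1.6 and 3.2]{abc}. If
$\psi$ is not strongly chain transitive, then $L_T(z,y)>0$ for some $z,y$
and $T>0$. By (\ref{G}), the Lipschitz Lyapunov function
$G_{z,T}\circ\psi_a$ is not constant. This proves (ii).

The set $\mathcal{SCR}(\psi)$ is invariant. Indeed, in a strong
$(\epsilon,T+|s|)$-chain from $x$ to $x$ one can move by $\psi_s$ the two
endpoints and the end of the last orbit segment, and the last jump stays
small because $\psi_s$ is continuous at $x$. So if
$x\notin\mathcal{SCR}(\psi)$ and $z:=\psi_a(x)$, then $L_T(z,z)>0$ for some
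$T>0$. The function
\[
h_x:=\frac1T\int_a^{a+T}G_{z,T}\circ\psi_t\,dt
\]
is a Lipschitz Lyapunov function with values in $[0,1]$. Its derivative
along the flow,
$\dot h_x=(G_{z,T}\circ\psi_{a+T}-G_{z,T}\circ\psi_a)/T$, is continuous,
and $\dot h_x(x)<0$ by (\ref{G}). This proves (i). If $X$ is separable,
countably many open sets $\{\dot h_{x_j}<0\}$ cover
$X\setminus\mathcal{SCR}(\psi)$, and
$\sum_j2^{-j}h_{x_j}/(1+\Lip h_{x_j})$ satisfies (iii).
\end{proof}

\begin{ex}
Let $X=[-\infty,+\infty]$ with $d(x,y)=|\int_x^yw|$, where $w(x)=e^x$ for
$x\leq0$ and $w(x)=\exp(-x^2+x\sin2\pi x)$ for $x\geq0$. For
$\psi_t(x)=x+t$ we have $\Lip(\psi_t)=\sup_xw(x+t)/w(x)$, which is finite
for $t\geq1$ and infinite for $t=1/2$. So our hypothesis is strictly weaker
than that of \cite{abc,bf}, already on a compact interval.
\end{ex}

\section{A north--south flow without Lipschitz Lyapunov functions}

We normalize the equator of $S^2$ to have length one and identify the
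complement of the poles with the cylinder $\R\times\T$, with metric
$(da^2+db^2)/\cosh^2(2\pi a)$. The north--south flow is
$\psi_t(a,b)=(a+t,b)$. We shall conjugate it so that certain backward jumps
become cheap.

The points $0$, $p_+:=(-4/3,1)$ and $p_-:=(-5/3,-1)$ are distinct modulo
$\Z^2$. Moving them one at a time, we can bring them as close together in
$\R^2$ as we wish, while keeping them distinct modulo $\Z^2$. Extend this
motion to an isotopy of $\T^2$ and lift it. This gives a diffeomorphism $f$
of $\R^2$, commuting with integer translations, for which
$|f(p_\pm)-f(0)|$ is as small as we wish.

For a positive integer $m$, the map $f_m(z):=f(mz)/m$ descends to the
cylinder and extends to a homeomorphism of $S^2$. It commutes with $\psi_t$
when $mt\in\Z$. The maps $f_m^{\pm1}$ move points by $O(1/m)$ in the flat
metric, and their flat differentials are bounded independently of $m$. As
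$\log\cosh(2\pi a)$ is Lipschitz, they are also Lipschitz on $S^2$,
uniformly in $m$.

\begin{proof}[Proof of Theorem \ref{main2}]
We construct bi-Lipschitz homeomorphisms $g_k$ and put
$\phi^k_t:=g_k\circ\psi_t\circ g_k^{-1}$. Let $g_0=\mathrm{id}$ and
$m_0=\delta_0=1$. Given $g_{k-1}$, choose $f$ as above with
\[
|f(p_\pm)-f(0)|\leq\frac1{k\Lip(g_{k-1})}.
\]
We shall set $g_k:=g_{k-1}\circ f_{m_k}$. Whatever $m_k$ is,
$\Lip(\phi^k_t)\leq A_k$ for $|t|\leq1$, with $A_k$ independent of $m_k$.
Choose $0<\delta_k\leq\min\{\delta_{k-1}/2,1/(km_{k-1})\}$ such that
$\omega(s)\geq(A_k+2)s$ on $(0,\delta_k]$. Then let $m_k$ be a multiple of
$k!$ so large that $g_k$, $g_k^{-1}$ and $\phi_t^k$, $|t|\leq1$, are within
uniform distance $2^{-k}\delta_k$ of $g_{k-1}$, $g_{k-1}^{-1}$ and
$\phi_t^{k-1}$.

The $g_k$ converge to a homeomorphism $g$, and we set
$\phi_t:=g\circ\psi_t\circ g^{-1}$. The maps $g$ and $\phi_t$, $|t|\leq1$,
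are within $\delta_{k+1}$ of $g_k$ and $\phi_t^k$. If
$\delta_{k+1}\leq d(x,y)\leq\delta_k$, $k\geq1$, then
\[
d(\phi_t(x),\phi_t(y))\leq A_kd(x,y)+2\delta_{k+1}\leq\omega(d(x,y)),
\]
which is (i). For rational $t$ the sequence $\phi_t^k$ is eventually
constant, whence (ii).

Let $h$ be a Lipschitz Lyapunov function for $\phi$. Seen on $\R^2$, the
continuous function $u:=h\circ g$ is non-increasing in the direction
$(1,0)$. Let $m=m_k$ and $z\in\frac1m\Z^2$. The points $g_k(z+p_\pm/m)$ and
$g_k(z)$ are at distance at most $1/(km)$, and $\delta_{k+1}\leq1/(km)$.
Hence
\[
u\bigl(z+(-1,\pm1)/m\bigr)\leq u(z+p_\pm/m)\leq u(z)+\frac{3\Lip h}{km}.
\]
Given $z\in\Q^2$ and a rational $s>0$, we iterate this inequality $sm_k$
times and let $k\to\infty$, obtaining $u(z+s(-1,\pm1))\leq u(z)$. By
continuity, $u$ is non-increasing in the directions $(1,0)$, $(-1,1)$ and
$(-1,-1)$. Their positive combinations fill the plane, so $u$ is constant.
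\end{proof}

\section{Optical hypersurfaces and generating functions}

By a theorem of Arnaud \cite{arn}, in the form \cite[Theorem 5.3]{abc},
$\Lambda$ is the image of a closed one-form. After a fiberwise translation
and the addition of a constant to $H$, we may assume from now on that
$\Lambda$ is the zero section $\mathcal O\cong M$ and that $c=0$.
Competitors are then the exact elements of $\mathcal L(T^*M)$. By Taylor's
formula and strict convexity,
\begin{equation}\label{normal}
H(x,y)=\langle y,Y(x)\rangle+F(x,y),\qquad
F>0\ \text{ for }y\neq0,\qquad F\leq C_0|y|^2\ \text{ for }|y|\leq1.
\end{equation}
The vector field $Y$ generates $\psi$, and it has no zeros because $0$ is a
regular value.

Let $S:M\times\R^N\to\R$ be smooth and {\em quadratic at infinity}: it
differs from a non-degenerate quadratic form in $\xi\in\R^N$ by a function
which is bounded together with its differential. The unit and the top class
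of $H^*(M;\Z_2)$ define minimax values $c_-(S)\leq c_+(S)$. They are
critical values of $S$ and are $1$-Lipschitz with respect to the uniform
distance; for $N=0$ they are $\min S$ and $\max S$ \cite{vit}. We use the
following known facts, for which see \cite{sik}, \cite[Section 2]{vit} and
\cite[Sections 2.1 and 2.2]{pps}.

\begin{thm}\label{gf}
Let $K\in\mathcal L(T^*M)$ be exact.
\begin{enumerate}[(i)]
\item There is a function $S$ quadratic at infinity such that
$\{\partial_\xi S=0\}$ is a submanifold which
$(x,\xi)\mapsto(x,\partial_xS)$ maps diffeomorphically onto $K$. The
function $f:K\to\R$ induced by $S$ is a primitive of the Liouville form
$\lambda|_K$.
\item If $c_-(S)=c_+(S)$, then $K=\mathcal O$.
\item There is a Lipschitz function $\Phi:M\to\R$, the graph selector,
which is smooth on an open set $M_0$ of full measure and satisfies
$(x,d\Phi(x))\in K$ and $\Phi(x)=f(x,d\Phi(x))$ for $x\in M_0$.
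\end{enumerate}
\end{thm}

\section{Inner rigidity and chain recurrence}

\begin{prop}\label{contains}
Every inner competitor $K$ contains $\mathcal{CR}(\psi)$.
\end{prop}

\begin{proof}
Let $f$ and $\Phi$ be as in Theorem \ref{gf}. By (\ref{normal}),
$d\Phi[Y]\leq-F(\cdot,d\Phi)\leq0$ on $M_0$. If $W\subset M$ is open and
$F(\cdot,d\Phi)\geq\kappa>0$ on $W\cap M_0$, then
\begin{equation}\label{drop}
\Phi(\psi_t(q))-\Phi(q)\leq-\kappa\int_0^t\mathbf 1_W(\psi_s(q))\,ds
\qquad\forall q\in M,\ \forall t\geq0.
\end{equation}
Indeed, by Fubini's theorem the orbit of almost every $q$ lies in $M_0$ at
almost all times, and (\ref{drop}) holds for such $q$. It extends to all
$q$ by Fatou's lemma, $\mathbf 1_W$ being lower semicontinuous.

Let $(x,0)\notin K$. Over a neighborhood of $x$ the compact set $K$ stays
away from $\mathcal O$, so (\ref{drop}) gives $\Phi(\psi_1(x))<\Phi(x)$.
The form $\lambda$ vanishes at the points of $\mathcal O$, so
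$K\cap\mathcal O$ consists of critical points of the smooth function $f$.
By Sard's theorem, the compact set $f(K\cap\mathcal O)$ has measure zero.
Hence it misses some interval $[a,b]$ with
\[
\Phi(\psi_1(x))<a<b<\Phi(x).
\]
On the compact set $f^{-1}([a,b])$ we have $F\geq\kappa>0$. Since
$\Phi=f(\cdot,d\Phi)$ on $M_0$, (\ref{drop}) applies to $W=\{a<\Phi<b\}$.
Put $T:=1+(b-a)/\kappa$. If $q=x$ or $\Phi(q)<b$, it follows that
$\Phi(\psi_t(q))\leq a$ for all $t\geq T$. When $\epsilon\Lip\Phi<b-a$,
induction shows that every $(\epsilon,T)$-chain starting at $x$ ends in
$\{\Phi<b\}$. Thus $x\notin\mathcal{CR}(\psi)$.
\end{proof}

For the converse we use a smooth form of Conley's construction \cite{con}.

\begin{lem}\label{conley}
If $x\notin\mathcal{CR}(\psi)$, there are a smooth function $u$ and
$\kappa>0$ such that $du(x)\neq0$ and $du[Y]\leq-\kappa|du|$ on $M$.
\end{lem}

\begin{proof}
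Choose $\epsilon,T>0$ so that the open set $W$ of endpoints of
$(\epsilon,T)$-chains starting at $x$ does not contain $x$. The closure $Q$
of $\bigcup_{t\geq T}\psi_t(W\cup\{x\})$ is contained in $W$. Take a smooth
$g:M\to[0,1]$ equal to $0$ on $Q$ and to $1$ outside $W$, and set
$v:=\int_0^{3T}g\circ\psi_t\,dt$.

If $q\in W$, then $v(q)\leq T$. If $\psi_{3T}(q)\notin Q$, then
$\psi_t(q)\notin W$ for $t\leq2T$, so $v(q)\geq2T$. Hence
$dv[Y]=g\circ\psi_{3T}-g=-1$ on $\{T<v<2T\}$. Moreover $v(\psi_T(x))=0$ and
$v(\psi_{-3T}(x))\geq2T$, so $v(\psi_s(x))=3T/2$ for some $s$. Take
$u:=\chi\circ v\circ\psi_s$, where $\chi'\geq0$ is supported in $(T,2T)$
and $\chi'(3T/2)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The first claim is Proposition \ref{contains}. For $u$ as in Lemma
\ref{conley} and small $r>0$, (\ref{normal}) gives
$H(\cdot,r\,du)\leq-\kappa r|du|/2$. So there are smooth functions $u_j$,
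$j\geq1$, with $\|u_j\|_{C^j}\leq1$ and $H(\cdot,du_j)\leq0$, such that the
sets $\{H(\cdot,du_j)<0\}$ cover $M\setminus\mathcal{CR}(\psi)$. By
convexity, the smooth function $w:=\sum2^{-j}u_j$ satisfies
$H(\cdot,dw)\leq0$, with strict inequality off $\mathcal{CR}(\psi)$. Then
$K:=dw(M)$ is an inner competitor, and $K\cap\Sigma=\mathcal{CR}(\psi)$ by
the first claim. Finally, a competitor which contains $\Lambda$ equals
$\Lambda$, both being closed connected manifolds of the same dimension.
\end{proof}

\section{Outer rigidity without analyticity}

\begin{lem}\label{finite}
The flow $\psi$ is strongly chain transitive if and only if
$\tau(\epsilon)<+\infty$ for every $\epsilon>0$.
\end{lem}

\begin{proof}
If $\psi$ is strongly chain transitive, we bound $\tau(\epsilon)$ by
joining the points of a finite $\epsilon/3$-net by strong
$(\epsilon/3,0)$-chains. Conversely, let $\tau$ be finite and $h$ be a
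Lipschitz Lyapunov function. The compact sets $\{h=\min h\}$ and
$\{h=\max h\}$ are forward and backward invariant, respectively, so each
contains a minimal set. A strong $(\epsilon,0)$-chain from the first to the
second gives $\max h-\min h\leq\epsilon\Lip h$. So $h$ is constant and
Theorem \ref{main1} (ii) applies.
\end{proof}

\begin{prop}\label{levels}
Let $K$ be an outer competitor, with $S$ and $f$ as in Theorem \ref{gf}
(i). Each of the sets
\[
A_\pm:=\{x\in M\mid(x,0)\in K,\ f(x,0)=c_\pm(S)\}
\]
contains a minimal set. In particular, if $K=du(M)$, then each of the sets
$\{u=\min u\}$ and $\{u=\max u\}$ contains a minimal set.
\end{prop}

\begin{proof}
Suppose that the compact set $A=A_\pm$ contains no minimal set. Then it
contains no forward orbit, and by compactness there is $T$ such that every
orbit starting in $A$ leaves it before time $T$. Let $b\geq0$ be smooth
with zero set $A$, and put $g:=\int_0^T(1-t/T)\,b\circ\psi_t\,dt$. Then
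\[
dg[Y]=\frac1T\int_0^Tb\circ\psi_t\,dt-b>0\quad\text{on }A.
\]
(The existence of such a $g$ is the result of Sullivan used in
\cite[Theorem 1.5]{pps}.) For $s>0$, a critical point of $S+sg$ at level
$c_\pm(S+sg)$ yields a point
\[
z_s=(x_s,-s\,dg(x_s))\in K,\qquad f(z_s)+sg(x_s)=c_\pm(S+sg).
\]
Along a sequence $s\to0$ we have $x_s\to x$, and $x\in A$ by the continuity
of $c_\pm$. Since $K$ is outer, $0\leq H(z_s)=-s\,dg[Y](x_s)+O(s^2)$. Hence
$dg[Y](x)\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4} (i)]
The sets $A_-$ and $A_+$ intersect, so $c_-(S)=c_+(S)$ and $K=\mathcal O$.
\end{proof}

To prove that $C^k$-continuous outer deformations are constant, it suffices
to prove that each of them is constant for small $r$: one then restarts
from the end of the maximal interval $[0,r_*]$ on which
$\Lambda_r=\Lambda$. For small $r$ we have $\Lambda_r=du_r(M)$, where $u_r$
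is smooth, $du_r$ is $C^k$-continuous in $r$, $du_0=0$, and by
(\ref{normal})
\begin{equation}\label{super}
du_r[Y]\geq-C_0|du_r|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main4} (ii)]
Put $\delta=\delta(r):=\|du_r\|_\infty$. By Proposition \ref{levels}, there
are strong $(\epsilon,0)$-chains from a maximum point to a minimum point of
$u_r$ whose duration exceeds $\tau(\epsilon)$ by as little as we wish. By
(\ref{super}),
\[
\osc u_r:=\max u_r-\min u_r\leq\epsilon\delta+C_0\delta^2\tau(\epsilon).
\]
The Landau--Kolmogorov inequality on geodesic segments of length $s\leq1$
gives
\[
\delta\leq C_1\bigl(s^{-1}\osc u_r+s^k\|du_r\|_{C^k}\bigr),
\]
where $C_1$ depends only on $k$ and on the metric. For small $\epsilon$ we
take $s=4C_1\epsilon$ and find, with $C_2:=C_1(4C_1)^k$,
\begin{equation}\label{gap}
\delta\leq\frac\delta4+\frac{C_0\tau(\epsilon)}{4\epsilon}\,\delta^2
+C_2\epsilon^k\|du_r\|_{C^k}.
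\end{equation}
By assumption, $\tau(\epsilon_j)\leq D\epsilon_j^{1-k}$ for some $D>0$ and
$\epsilon_j\to0$. Choose $r_0>0$ so that $\|du_r\|_{C^k}<1/(2C_0C_2D)$ on
$[0,r_0]$. If the continuous function $\delta$ does not vanish identically
on $[0,r_0]$, it takes the value $\epsilon_j^k/(C_0D)$ for all large $j$.
At such a parameter, and with $\epsilon=\epsilon_j$, the second term on the
right of (\ref{gap}) is at most $\delta/4$ and the third is smaller than
$\delta/2$. This is a contradiction.
\end{proof}

\begin{ex}
For a transitive Anosov flow, weak stable discs of a fixed large radius
meet all strong unstable discs of radius one. Any two minimal sets are thus
connected by an orbit which approaches them at a uniform exponential rate.
So $\tau(\epsilon)=O(\log(1/\epsilon))$, and all $C^2$-continuous outer
deformations are constant.
\end{ex}

\begin{proof}[Proof of Theorem \ref{main4} (iii)]
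If $h$ is a non-constant smooth Lyapunov function, then $-r\,dh(M)$ is a
non-constant outer deformation, by (\ref{normal}). Assume that there is no
such $h$. In dimension one, (i) applies. In dimension two, $M$ is a torus
or a Klein bottle, since $Y$ has no zeros. In the second case we lift
everything to the torus. The assumption persists: if $h$ is a smooth
Lyapunov function upstairs and $\sigma$ is the deck transformation, then
$h+h\circ\sigma$ and $e^h+e^{h\circ\sigma}$ descend and are constant, so
$h$ takes at most two values. Thus let $M=\T^2$. By Schwartz's theorem
\cite{sch}, either $\psi$ is minimal, and (i) applies, or all minimal sets
are closed orbits, as we now suppose.

We recall the Poincar\'e--Bendixson description of a smooth vector field
$Z$ on $\T^2$ without zeros and with a closed orbit. The closed orbits are
parallel non-contractible curves, which we co-orient coherently, and their
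union $\Per(Z)$ is compact. Each component of its complement is an open
annulus, which we call a {\em gap}. All orbits in a gap spiral from one and
the same end to the other one, crossing a closed transversal parallel to
the ends. The gap is {\em positive} or {\em negative} according to the
direction of crossing. On a short transversal arc through a closed orbit,
oriented by the co-orientation, the return map moves the points of positive
gaps forward and those of negative gaps backward.

The set $\Per(Y)$ has empty interior, since an annulus of closed orbits
would support a non-constant smooth first integral. All gaps of $Y$ have
the same sign, say positive. Otherwise two closed transversals would bound
an annulus into which $Y$ points, so $\psi$ would not be chain recurrent,
and Lemma \ref{conley} would contradict our assumption.

For small $r$, the vector field $Z_r:=Y+(C_0+1)\nabla u_r$ has no zeros,
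and $du_r[Z_r]\geq|du_r|^2$ by (\ref{super}). Hence the closed orbits of
$Z_r$ are exactly the closed orbits of $Y$ on which $du_r$ vanishes. By
Proposition \ref{levels}, $u_r$ attains its maximum and its minimum on such
orbits.

We claim that all gaps of $Z_r$ are positive for small $r$. By compactness,
there are $r_0>0$ and finitely many short open transversal arcs $I$ through
points of $\Per(Y)$, together meeting every closed orbit of $Y$, on which
the return maps $P_r$ of $Z_r$, $r\leq r_0$, are defined (with values in
larger arcs) and continuous in $r$. If $s\in I\setminus\Per(Y)$, then
$P_0(s)>s$, and $P_r(s)\neq s$ for all $r\leq r_0$ because
$\Per(Z_r)\subset\Per(Y)$. Hence $P_r(s)>s$. Such points $s$ are dense in
$I$, and every gap of $Z_r$ meets one of the arcs. The claim follows.

Suppose that $u_r$ is not constant for some $r\leq r_0$, and let
$a\in(\min u_r,\max u_r)$ be a regular value. Then $\Per(Z_r)$ splits into
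two non-empty compact sets, on which $u_r>a$ and $u_r<a$. Going around the
torus in the positive direction, we find a gap leading from the first set
to the second. This gap is positive, which is impossible because $u_r$ is
non-decreasing along the orbits of $Z_r$.
\end{proof}

\section{Non-analytic outer deformations}

We prove Theorem \ref{main5} by means of Ma\~n\'e Hamiltonians
$H(x,y)=|y|^2+\langle y,Y(x)\rangle$ on $T^*(S^{n-1}\times\T)$. We shall
always have $d\theta[Y]=1$, where $\theta$ is the coordinate on $\T$. Then
$Y$ has no zeros, and $H^{-1}(0)$ is an optical hypersurface containing
$\mathcal O$.

\begin{proof}[Proof of Theorem \ref{main5} (i) and (ii)]
Write $S^{n-1}=\R^{n-1}\cup\{\infty\}$, with the round metric
$|dx|/(1+|x|^2)$, and $x=(x_1,x')$. In the computations below, norms and
gradients are Euclidean. Set
\[
\rho(x):=\frac{|x'|}{1+|x|^2},\qquad v(x):=\frac{x_1}{1+|x|^2}.
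\]
The functions $\rho^2$ and $v$ and the vector field $\partial_{x_1}$ extend
smoothly to the sphere. Let $\varphi$ be a smooth even function such that
$\varphi(0)=0$ and $\varphi(s)/s$ is positive and non-decreasing for $s>0$.
Define
\[
Y:=\varphi(\rho)\,\partial_{x_1}+\partial_\theta,\qquad
u_r(x,\theta):=r^3\varphi(r)\,v(rx),\qquad u_0:=0.
\]

{\em The graphs $du_r(M)$ are outer.} With $\xi:=rx$,
\begin{equation}\label{sign}
\frac{H(\cdot,du_r)}{r^4\varphi(r)}=\varphi(\rho(x))\,\partial_1v(\xi)
+\varphi(r)\,r^4(1+|x|^2)^2|\nabla v(\xi)|^2,
\end{equation}
where
\[
\partial_1v(\xi)=\frac{1+|\xi'|^2-\xi_1^2}{(1+|\xi|^2)^2},\qquad
\nabla'v(\xi)=-\frac{2\xi_1\xi'}{(1+|\xi|^2)^2}.
\]
We need only consider points with $\partial_1v(\xi)<0$, where $|\xi_1|>1$.
There $r^4(1+|x|^2)^2\geq|\xi|^4\geq(1+|\xi|^2)^2/4$. As
$|\nabla v|^2\geq2|\partial_1v||\nabla'v|$, the second term in (\ref{sign})
is at least $\varphi(r)|\xi'||\partial_1v(\xi)|$. On the other hand,
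$\rho(x)\leq r|\xi'|/|\xi|^2\leq r\min\{1,|\xi'|\}$, so
$\varphi(\rho)\leq\rho\,\varphi(r)/r\leq\varphi(r)|\xi'|$. Thus
(\ref{sign}) is non-negative.

\smallskip
{\em Regularity in $r$.} Only $r=0$, $x=\infty$ needs attention. In the
chart $w=x/|x|^2$ we have $v(rx)=rw_1/(r^2+|w|^2)$. This function of
$(r,w)$ is homogeneous of degree zero, so its derivatives of order $l$ are
$O(r^{-l})$. If $\varphi$ is flat at $0$, the deformation is therefore
smooth. If $\varphi(s)=s^{k-2}$, then $\|du_r\|_{C^{k-1}}=O(r)$ and the
deformation is $C^{k-1}$-continuous.

\smallskip
{\em The duration of chains.} Let $E$ be the great circle $\{\rho=0\}$. In
the sphere factor, the points of $E$ are fixed and all other orbits tend to
$\infty$. So the minimal sets are the circles $\{e\}\times\T$, $e\in E$,
and we may ignore $\theta$. Let $\epsilon=2^{-J}$ and
$\epsilon_j:=\epsilon/(1+J-j)^2$ for $0\leq j\leq J$. Divide $E$ into the
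interval $[-1,1]$ of the $x_1$-axis, of index $j=0$, the intervals
$\pm[2^{j-1},2^j]$, of index $1\leq j\leq J$, and an arc through $\infty$
of length at most $2\epsilon$.

We cross the last arc by a jump. To cross any part of an interval of index
$j$ in the direction of increasing $x_1$, we jump to a parallel line with
$|x'|=4^j\epsilon_j\leq2^j$, follow the flow, and jump back. In this region
$4^{j-1}\leq1+|x|^2\leq3\cdot4^j$. So each of the two jumps is at most
$4\epsilon_j$, and the time spent is at most
$2^{j+1}/\varphi(\epsilon_j/3)$. Any point of $E$ can be reached from any
other by using each piece at most twice. Hence, for an absolute constant
$C$,
\begin{equation}\label{time}
\tau(C\epsilon)\leq\frac C\epsilon\sum_{i=0}^J
\frac{2^{-i}}{\varphi\bigl(\epsilon/(3(1+i)^2)\bigr)}.
\end{equation}
Since $\tau$ is monotone, the choice $\varphi(s)=s^{k-2}$ gives
$\tau(\epsilon)=O(\epsilon^{1-k})$ and proves (ii).

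For any $\varphi$, (\ref{time}) implies
$\tau(\epsilon)\leq\epsilon^{-2}/\varphi(\epsilon^2)$ for all small
$\epsilon$. Given $\Theta$, fix a small $s_0>0$ and a smooth $\beta\geq0$
supported in $(1,2)$ with integral one. For $s>0$ put
\[
B(s):=\sup_{0<t\leq\min\{s,s_0\}}\frac1{t^2\Theta(\sqrt t)},\qquad
\varphi(\pm s):=s\int_1^2B(st)\beta(t)\,dt=\int_0^\infty B(t)\beta(t/s)\,dt.
\]
The function $B$ is positive, non-decreasing and $O(s^N)$ for every $N$. So
$\varphi(s)/s$ is positive and non-decreasing, and
$\varphi^{(l)}(s)=O(s^{1-l}B(2s))$ shows that $\varphi$ extends smoothly
and is flat at $0$. Finally,
$\varphi(\epsilon^2)\geq\epsilon^2B(\epsilon^2)\geq
\epsilon^{-2}/\Theta(\epsilon)$ for small $\epsilon$, which proves (i). In
both cases $\psi$ is strongly chain transitive by Lemma \ref{finite}.
\end{proof}

The ergodic example is built by the conjugation method of Anosov and Katok
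\cite{ak}. The deformation will consist of first integrals of the
approximating flows.

On $M=S^2\times\T$, let $z\in[-1,1]$ and $a\in\T$ be the height and the
longitude of the sphere factor. Put $\mu:=\frac12\,da\,dz\,d\theta$,
$\Gamma:=\{z=\pm1\}$ and $X_\alpha:=\alpha\partial_a+\partial_\theta$. Let
$\mathcal G$ be the group of diffeomorphisms of $M$ which preserve $\mu$
and $\theta$ and are the identity near $\Gamma$. For $f\in C(M)$, let
$\overline f$ be the function obtained by averaging $f$ over the tori
$\{z=\mathrm{const}\}$. The next lemma is a standard step of the method;
the use of quarter turns follows Fayad and Saprykina \cite{fs}.

\begin{lem}\label{turn}
Let $\alpha\in\Q$, $f_1,\dots,f_k\in C(M)$ and $\epsilon>0$. There is a
smooth flow $\{h^s\}\subset\mathcal G$, supported in a compact subset of
$M\setminus\Gamma$ and preserving $X_\alpha$, such that
$\|\overline{f_i\circ h^1}-\int f_i\,d\mu\|_{L^1}<\epsilon$ for $i\leq k$.
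\end{lem}

\begin{proof}
The function $G(p,q)=(p^{2N}+q^{2N})^{1/N}$ is homogeneous of degree two
and invariant under quarter turns. So its Hamiltonian orbits in
$\R^2\setminus\{0\}$ have a common period, and the flow at a quarter of the
period is a quarter turn. Take $N$ large and replace $G$ by $\chi(G)$, with
$\chi'$ supported in $(0,1)$ and equal to a quarter of the period on most
of this interval. We get a compactly supported area preserving flow on
$(-1,1)^2$ whose time-one map is a quarter turn outside a set of
arbitrarily small area.

Let $m$ be a multiple of the denominator of $\alpha$. Transplant this flow
affinely to each rectangle $(j/m,(j+1)/m)\times(-1,1)$ in the coordinates
$(a,z)$. The resulting flow $\kappa^s$ on $S^2$ commutes with $R_\alpha$,
where $R_t$ is the rotation $a\mapsto a+t$. Hence
\[
h^s(x,\theta):=\bigl(R_{\alpha\theta}\circ\kappa^s\circ
R_{-\alpha\theta}(x),\theta\bigr)
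\]
is well defined, belongs to $\mathcal G$ and preserves $X_\alpha$. Exact
quarter turns would spread each parallel uniformly over $m$ equally spaced
meridians, and the corresponding averages of $f_i$ converge uniformly to
$\int f_i\,d\mu$ as $m\to\infty$. The exceptional set changes the averages
in $L^1$ by at most $2\|f_i\|_\infty$ times its measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main5} (iii)]
Fix a dense sequence $(f_i)$ in $C(M)$ and a smooth $\sigma:[0,1]\to[0,1]$
equal to $0$ near $0$ and to $1$ near $1$. We construct $g_k\in\mathcal G$,
$\alpha_k\in\Q$, and $C^\infty$-open sets $\mathcal U_k$ of vector fields
containing $Y_k:=(g_k)_*X_{\alpha_k}$. We start from $g_1=\mathrm{id}$,
$\alpha_1=0$ and the set $\mathcal U_1$ of all vector fields, and put
$\eta_0=1$. Step $k$ consists of three choices, made in this order.

(a) Let $h_k^s$ be given by Lemma \ref{turn} for $\alpha_k$, the functions
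$f_i\circ g_k$, $i\leq k$, and $\epsilon=1/k$. Set
\[
g_{k+1}:=g_k\circ h_k^1,\qquad
v_{k,s}:=z\circ\bigl(g_k\circ h_k^{\sigma(s)}\bigr)^{-1},\quad s\in[0,1].
\]
The $v_{k,s}$ are first integrals of $Y_k$, and $v_{k,1}=v_{k+1,0}$. They
equal $z$ on a common neighborhood of $\Gamma$ and have no critical points
off $\Gamma$. So $|dv_{k,s}|\geq c_k\,d(\cdot,\Gamma)$ for some $c_k>0$.

(b) Choose $\eta_k\in(0,\eta_{k-1}]$ so that $\eta_kv_{k,s}$ and
$\eta_k\sigma(s)v_{k,1}$ have $C^k$ norm at most $e^{-k}$ on
$[0,1]\times M$.

(c) Since $(g_{k+1})_*X_{\alpha_k}=Y_k$, for an irrational $\beta$ close to
$\alpha_k$ the vector field $V:=(g_{k+1})_*X_\beta$ lies in $\mathcal U_k$
and satisfies
\begin{equation}\label{close}
\|V-Y_k\|_{C^k}<\min\{2^{-k},\eta_kc_k\}.
\end{equation}
The time averages of $f_i$ along its flow $\psi^V$ converge in $L^1$ to
$\overline{f_i\circ g_{k+1}}\circ g_{k+1}^{-1}$. So for some $T_k$
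\begin{equation}\label{erg}
\Bigl\|\frac1{T_k}\int_0^{T_k}f_i\circ\psi_t^V\,dt-\int f_i\,d\mu
\Bigr\|_{L^1}<\frac1k\qquad\forall i\leq k.
\end{equation}
Let $\mathcal U_{k+1}$ be an open neighborhood of $V$, with closure in
$\mathcal U_k$, whose elements all satisfy (\ref{close}) and (\ref{erg}).
Choose a rational $\alpha_{k+1}$ so close to $\beta$ that
$Y_{k+1}\in\mathcal U_{k+1}$.

By (\ref{close}), the $Y_k$ converge in $C^\infty$ to a vector field $Y$
which preserves $\mu$, satisfies $d\theta[Y]=1$, and lies in every
$\mathcal U_k$. Conditional expectation on the invariant sets of $Y$ is an
$L^1$ contraction and is unchanged by time averaging. By (\ref{erg}) it
maps each $f_i$ to a constant. So the flow of $Y$ is ergodic, and hence
strongly chain transitive \cite[Proposition 3.6]{abc}. As $Y$ and $Y_k$
both equal $\partial_\theta$ on $\Gamma$, (\ref{close}) also gives
\begin{equation}\label{dominate}
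|Y-Y_k|\leq\eta_kc_k\,d(\cdot,\Gamma)\leq\eta_k|dv_{k,s}|
\qquad\forall s\in[0,1].
\end{equation}

Define a smooth family of non-constant functions $w_t$, $t\geq2$, by
\[
w_{2k+s}:=\eta_kv_{k,s},\qquad
w_{2k+1+s}:=\bigl(\eta_k-(\eta_k-\eta_{k+1})\sigma(s)\bigr)v_{k+1,0},
\qquad s\in[0,1].
\]
Each $w_t$ has the form $\eta\,v_{j,s}$ with $\eta\geq\eta_j$. Hence
$dw_t[Y_j]=0$ and, by (\ref{dominate}),
\[
H(\cdot,dw_t)=|dw_t|^2+dw_t[Y-Y_j]\geq0.
\]
By (b), the $C^k$ norm of $w$ on $[2k,2k+2]\times M$ is at most $2e^{-k}$.
So $u_r:=w_{2/r}$, extended by $u_0:=0$, is smooth on $[0,1]\times M$, and
$\Lambda_r:=du_r(M)$ is a non-constant smooth outer deformation.
\end{proof}

\end{document}
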